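\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\sbc}{\mathscr{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[A Short Proof of $C^{8/3}$-Regularisation]{A Short Proof of the $C^{8/3}$-Regularisation of Simultaneous Binary Collisions in the Planar 4-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
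Duignan and Dullin showed that the simultaneous binary collision of the planar 4-body problem has a block map of class exactly $C^{8/3}$. A short, self-contained proof of this theorem is given. Approximate integrals are obtained from the flow boxes of two regularised 3-body problems. With these integrals as coordinates, the motion through collision obeys a differential equation with a $C^2$ right-hand side. One estimate on its third variational equation gives the exponent $8/3$, and one positive integral shows that the exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Collisions in the $N$-body problem differ greatly in their effect on nearby orbits. Levi-Civita \cite{LC} removed the isolated binary collision by an analytic change of variables and time. At a triple collision, McGehee \cite{McG} found that even continuous dependence on initial conditions can fail. The simultaneous binary collision (SBC), in which two pairs collide at one instant in different places, lies between these cases. Its regularity is measured, following Conley and Easton \cite{CE,Ea}, by the block map, which sends an orbit entering a neighbourhood of the singularity to the orbit leaving it.

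Sim\'o and Lacomba \cite{SL} proved that the block map of the SBC is continuous, and ElBialy \cite{El93} that it is $C^1$ in the collinear problem. Mart\'inez and Sim\'o conjectured that it is exactly $C^{8/3}$ in the planar 4-body problem \cite{MS99}, and proved this for several sub-problems, among them the collinear one \cite{MS00}. Duignan and Dullin gave a second proof in the collinear case \cite{DDcol} and then settled the planar case \cite{DD}. Their argument combines a blow-up, a normal form to degree 9 whose computation is too large to print, and a theory of Dulac maps near manifolds of resonant saddles. For the optimality of the exponent it appeals to the collinear theorem.

The purpose of this paper is to prove the planar result, Theorem~\ref{thm:main}, without any of these four ingredients. Only textbook facts from analysis and differential equations are used, and every computation is done by hand. We show that near each collision orbit the second derivatives of the block map are H\"older continuous with exponent $2/3$, and with no larger exponent.

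The idea can be seen in the toy model of \cite{DDtoy}, to which we add an equation for an energy $h$:
\[
 I_1'=I_2^2,\qquad I_2'=I_1^2,\qquad h'=I_1^3I_2^6 .
\]
The functions $\sigma=I_1+I_2$ and $\kappa=I_1^3-I_2^3$ define a homeomorphism of the plane, which is an analytic diffeomorphism away from the origin. With $\sigma$ as the independent variable, $\kappa$ is constant and
\begin{equation}\label{eq:g}
 \frac{dh}{d\sigma}=g(\sigma,\kappa):=\frac{I_1^3I_2^6}{I_1^2+I_2^2}.
\end{equation}
The function $g$ has degree 7 in $(I_1,I_2)$, and each $\kappa$-derivative lowers the degree by 3. So $g$ is $C^2$, and the equilibrium has disappeared. The third derivative has degree $-2$, so its integral over $\sigma$ is $O(|\kappa|^{-1/3})$. This is the size of the third derivative of $|\kappa|^{8/3}$.

Several ideas are taken from earlier work. The coordinates are a variant of the generalised Levi-Civita coordinates of \cite{El90,El93,DD}. The function $\kappa$ measures the time lag between the two binaries, which is the small parameter in \cite{MS00}, and the role of the first coupling term of the potential was noticed in \cite{MS99}. The approximate integrals, including $\kappa$, and their obstruction at degree 9 were found in \cite{DDcol,DD} by normal form computations. The variable $\sigma$ is, to leading order, a classical regularising time of Sundman type, and $\sigma/2$ is a blow-up coordinate in \cite{DD}. What is added here is a construction of the integrals from the 3-body problem, the observation that they turn the equations into a $C^2$ system on a full neighbourhood of the collision, and the resulting direct proof of both bounds. A 2026 work of Duignan and Quaschner on the SBC is cited in \cite{St}. We have not seen it, and the comparison above does not cover it.

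Section~\ref{sec:coords} sets up the coordinates. Section~\ref{sec:C2} constructs the approximate integrals and shows that the block map is $C^2$. Section~\ref{sec:C83} proves the H\"older estimate and its optimality.

\section{Coordinates Near the Collision}\label{sec:coords}

\subsection{The Equations of Motion}

Let $q_1,\dots,q_4\in\C$ be the positions of bodies with masses $m_1,\dots,m_4>0$, and let the colliding binaries be $(1,2)$ and $(3,4)$. Denote by $x$ the vector from the centre of mass of the first binary to that of the second, and define $Q_1,Q_2$ by
\[
 q_2-q_1=\Bigl(\frac{m_1+m_2}{2}\Bigr)^{1/3}Q_1,\qquad
 q_4-q_3=\Bigl(\frac{m_3+m_4}{2}\Bigr)^{1/3}Q_2 .
\]
Relative to the centre of mass of their own binary, the bodies are at $c_1Q_1$, $c_2Q_1$, $c_3Q_2$, $c_4Q_2$. The constants $c_k$ are real and non-zero, and
\begin{equation}\label{eq:com}
 m_1c_1+m_2c_2=m_3c_3+m_4c_4=0 .
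\end{equation}
Put $M_1=m_1c_1^2+m_2c_2^2$, $M_2=m_3c_3^2+m_4c_4^2$ and $\mu=(m_1+m_2)^{-1}+(m_3+m_4)^{-1}$. Newton's equations, reduced by translations, are
\begin{equation}\label{eq:newton}
 \ddot Q_j=-\frac{2Q_j}{|Q_j|^3}+F_j,\qquad \dot x=\mu y,\qquad \dot y=\nabla_xK,
\end{equation}
where gradients are taken in $\R^2\cong\C$ and
\[
 F_j=M_j^{-1}\nabla_{Q_j}K,\qquad
 K=\sum_{k=1,2}\ \sum_{l=3,4}\frac{m_km_l}{|x-c_kQ_1+c_lQ_2|}.
\]

For $x\neq0$ the function $K$ is real analytic near $Q_1=Q_2=0$. Its Taylor term of bidegree $(n_1,n_2)$ in $(Q_1,Q_2)$ is
\[
 \frac{(-1)^{n_1}}{n_1!\,n_2!}\,(m_1c_1^{n_1}+m_2c_2^{n_1})(m_3c_3^{n_2}+m_4c_4^{n_2})\,
 (Q_1\cdot\nabla_x)^{n_1}(Q_2\cdot\nabla_x)^{n_2}|x|^{-1}.
\]
By \eqref{eq:com}, this vanishes if $n_1=1$ or $n_2=1$. Hence $F_j=O(|Q_j|)$ and
\begin{equation}\label{eq:split}
\begin{gathered}
 K=K_0(x)+K_1(Q_1,x)+K_2(Q_2,x)+K_c(Q_1,Q_2,x),\\
 K_j=O(|Q_j|^2)\quad(j=1,2),\qquad K_c=W+O\bigl((|Q_1|+|Q_2|)^5\bigr),
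\end{gathered}
\end{equation}
where the first term that couples the binaries is
\begin{equation}\label{eq:W}
 W(Q_1,Q_2,x)=\tfrac14M_1M_2\,(Q_1\cdot\nabla_x)^2(Q_2\cdot\nabla_x)^2|x|^{-1}.
\end{equation}

\subsection{Levi-Civita Coordinates}

Set $Q_j=z_j^2$, $u_j=\frac12\bar z_j\dot Q_j$ and $h_j=\frac14|\dot Q_j|^2-|Q_j|^{-1}$. Then $|u_j|^2=1+h_j|z_j|^2$, and \eqref{eq:newton} gives
\begin{equation}\label{eq:LC}
 |z_j|^2\dot z_j=u_j,\qquad
 |z_j|^2\dot u_j=h_jz_j+\tfrac12|z_j|^2\bar z_jF_j,\qquad
 |z_j|^2\dot h_j=\re(\bar u_j\bar z_jF_j).
\end{equation}
Now write
\[
 u_j=U_je^{i\theta_j},\qquad z_j=e^{i\theta_j}\zeta_j,\qquad \zeta_j=I_j+iL_j,\qquad U_j=\sqrt{1+h_j|\zeta_j|^2}.
\]
The pair $(z_j,u_j)$ is defined up to a common sign, so $\theta_j$ is taken modulo $\pi$. We use $(\zeta_1,\zeta_2,\theta_1,\theta_2,h_1,h_2,x,y)$ as coordinates. From $Q_j=e^{2i\theta_j}\zeta_j^2$ one has $\partial_{I_j}K+i\partial_{L_j}K=2M_j\bar\zeta_je^{-2i\theta_j}F_j$, and \eqref{eq:LC} becomes
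\begin{equation}\label{eq:GLC}
\begin{gathered}
 |\zeta_j|^2\dot\zeta_j=U_j-i\omega_j\zeta_j,\qquad
 |\zeta_j|^2\dot\theta_j=\omega_j,\qquad
 |\zeta_j|^2\dot h_j=\frac{U_j}{2M_j}\,\partial_{I_j}K,\\
 \omega_j:=\frac1{U_j}\Bigl(h_jL_j+\frac{|\zeta_j|^2}{4M_j}\,\partial_{L_j}K\Bigr).
\end{gathered}
\end{equation}
The vector field $X=|\zeta_1\zeta_2|^2\,d/dt$ is therefore analytic near
\[
 \sbc=\{\zeta_1=\zeta_2=0,\ x\neq0\}.
\]
Isolated binary collisions are regular points of $X$, and orbits are continued through them as usual. The points of $\sbc$ are equilibria. The next lemma, which is classical (see \cite{El90,MS99}), shows that every SBC takes place at one of them.

\begin{lemma}\label{lem:limit}
If a solution satisfies $Q_1,Q_2\to0$ and $x\to x^*\neq0$ as $t$ tends to a finite time, then it converges to a point of $\sbc$.
\end{lemma}

\begin{proof}
Since $F_j=O(|z_j|^2)$, we have $|\dot h_j|\le C|u_j||z_j|\le C'(1+|h_j|)$. By Gronwall's inequality $h_j$ is bounded, and hence so are $u_j$ and $\dot h_j$. The derivatives $\dot y$ and
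\[
 \frac{d}{dt}(u_j^2-h_jz_j^2)=u_j\bar z_jF_j-z_j^2\dot h_j
\]
are bounded as well. Thus $h_j$, $y$ and $u_j^2$ converge. As $|u_j|\to1$, so does $\theta_j$.
\end{proof}

\subsection{The Block Map}

A non-constant orbit of $X$ is a \emph{collision orbit} if it converges to a point of $\sbc$ in forward time, and an \emph{ejection orbit} if it does so in backward time. Orbits are followed only during one passage near $\sbc$. As in \cite{DDcol,DD}, regularisability is defined through sections.

\begin{definition}
The SBC is \emph{$C^k$-regularisable} at a collision orbit if there are smooth sections $\Sin$, transverse to this orbit, and $\Sout$, transverse to an ejection orbit, with the following property. The flow carries each point of $\Sin$ that is not on a collision orbit to $\Sout$, and this transition has a unique continuous extension $\pib:\Sin\to\Sout$, which is of class $C^k$. The extension is called the \emph{block map}.
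\end{definition}

For $0<\alpha<1$, the class $C^{2+\alpha}$ consists of the $C^2$ maps whose second derivatives are locally $\alpha$-H\"older. A change of sections composes $\pib$ with smooth local diffeomorphisms, so it does not alter the class.

\section{$C^2$-regularity of the Block Map}\label{sec:C2}

Fix $p^*\in\sbc$ and put $r^2=|\zeta_1|^2+|\zeta_2|^2$. We write $O_n$ for a function, analytic near $p^*$, whose Taylor series in $(I_1,L_1,I_2,L_2)$ has no terms of degree less than $n$. The notation $A\asymp B$ means that $C^{-1}B\le A\le CB$ for some constant $C$.

\subsection{Approximate Integrals}

The field $X$ is affine in $K$. Let $R$ be the part contributed by $K_c$. In the present coordinates $W$ has degree 8 and $K_c=W+O_{10}$. So by \eqref{eq:newton} and \eqref{eq:GLC} every component of $R$ is $O_{10}$, except for
\begin{equation}\label{eq:P}
 Rh_j=P_j+O_{10},\qquad P_j:=\frac{|\zeta_{3-j}|^2}{2M_j}\,\partial_{I_j}W .
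\end{equation}
The polynomials $P_j$ are homogeneous of degree 9.

Next replace $K$ by $K_0+K_j$ in the equations for $(\zeta_j,\theta_j,h_j,x,y)$. This gives a closed system, namely the 3-body problem in which the other binary is merged into one body. Let $Y_j=|\zeta_j|^2\,d/dt$ be its regularised vector field. It is analytic, and
\begin{equation}\label{eq:Y}
 Y_j\zeta_j=1+O_2,\qquad Y_j(\theta_j,h_j,x,y)=O_1 .
\end{equation}
In particular $Y_j$ does not vanish at the collision. For a function $\phi$ of $(\zeta_j,\theta_j,h_j,x,y)$, the splitting \eqref{eq:split} gives
\begin{equation}\label{eq:XY}
 X\phi=|\zeta_{3-j}|^2\,Y_j\phi+|\zeta_1\zeta_2|^2\,\nabla_xK_{3-j}\cdot\nabla_y\phi+R\phi .
\end{equation}

\begin{lemma}\label{lem:J}
Let $\psi=O_n$, with $n\ge1$, be a function of $(\zeta_j,\theta_j,h_j,x,y)$. Near $p^*$ there is a unique analytic function $\J_j\psi$ of the same variables which vanishes on $\{I_j=0\}$ and satisfies $Y_j\J_j\psi=\psi$. Moreover,
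\[
 \J_j\psi=O_{n+1},\qquad X\J_j\psi=|\zeta_{3-j}|^2\psi+O_{10}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, $Y_j$ is transverse to $\{I_j=0\}$. In a flow box, $\phi=\J_j\psi$ is the integral of $\psi$ along the orbits of $Y_j$, starting from this hypersurface.

If $\phi\neq0$, let $\phi_m$ be its term of lowest degree $m$. Since $\phi_m$ vanishes for $I_j=0$, we have $\partial_{I_j}\phi_m\neq0$. By \eqref{eq:Y}, this is the lowest term of $Y_j\phi=\psi$. Hence $m\ge n+1\ge2$. In \eqref{eq:XY} the second term is now $O_4\cdot O_4\cdot O_2$ and the third is $O_9\cdot O_1$.
\end{proof}

\begin{proposition}\label{prop:integrals}
Near $p^*$ there are analytic functions $\hat L_j,\hat\theta_j,\hat h_j,\hat x,\hat y$, which differ from $L_j,\theta_j,h_j,x,y$ by $O_2$, and an analytic function
\begin{equation}\label{eq:kappa}
 \kappa=(I_1^3+3I_1L_1^2)-(I_2^3+3I_2L_2^2)+O_4,
\end{equation}
such that
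\begin{equation}\label{eq:integrals}
 X\hat h_j=P_j+O_{10},\qquad X(\kappa,\hat L_j,\hat\theta_j,\hat x,\hat y)=O_{10}.
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in\{L_j,\theta_j,h_j\}$ we have $Y_j\phi=O_1$, and we put $\hat\phi=\phi-\J_j(Y_j\phi)$. Then \eqref{eq:XY} and Lemma~\ref{lem:J} give $X\hat\phi=R\phi+O_{10}$, as required.

Let $T_j=\J_j|\zeta_j|^2$. This is the physical time since the crossing of $\{I_j=0\}$ in the $j$th 3-body problem. By \eqref{eq:Y}, $Y_j(\frac13I_j^3+I_jL_j^2)=|\zeta_j|^2+O_4$. So Lemma~\ref{lem:J} gives
\[
 T_j=\tfrac13I_j^3+I_jL_j^2+O_5,\qquad XT_j=|\zeta_1\zeta_2|^2+O_{10},
\]
and we take $\kappa=3(T_1-T_2)$.

Finally, let $G_j=\J_j(|\zeta_j|^2\nabla_xK_j)=O_7$ and $\eta=(x,\,y-G_1-G_2)$. Let $Z(x,y)=(\mu y,\nabla K_0(x))$ be the Kepler field of the two centres of mass, and $\Phi^t$ its flow. By Lemma~\ref{lem:J}, $XG_j$ cancels the contribution of $K_j$ to $Xy$ up to $O_{10}$. Therefore
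\[
 X\eta=|\zeta_1\zeta_2|^2Z(\eta)+O_{10}=(XT_1)Z(\eta)+O_{10}.
\]
Put $(\hat x,\hat y)=\Phi^{-T_1}(\eta)=(x,y)+O_3$. Then
\[
 X(\hat x,\hat y)=D\Phi^{-T_1}(\eta)\bigl(X\eta-(XT_1)Z(\eta)\bigr)=O_{10}.\qedhere
\]
\end{proof}

Together with $I_1,I_2$, the hatted functions form analytic coordinates near $p^*$. We use these from now on, drop the hats, and define $r$ and $P_j$ by the same formulas in the new coordinates. Since the change is the identity up to $O_2$, it preserves the meaning of $O_n$ and the relations \eqref{eq:kappa} and \eqref{eq:integrals}.

\subsection{Removal of the Singularity}

Set
\[
 \sigma=I_1+I_2,\qquad \xi=I_1-I_2,\qquad v=(L_1,L_2,\theta_1,\theta_2,h_1,h_2,x,y),\qquad w=(\kappa,v)\in\R^{11}.
\]
In the analytic coordinates $(\sigma,\xi,v)$ all components of $X$ are $O_2$. By \eqref{eq:GLC} and \eqref{eq:kappa},
\begin{equation}\label{eq:monotone}
 X\sigma=r^2+O_3,\qquad \partial_\xi\kappa=\tfrac32r^2+O_3 .
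\end{equation}
Let $\U$ be a small open box about $p^*$ in these coordinates, on which both functions in \eqref{eq:monotone} are at least $r^2/2$. The first bound allows $\sigma$ to serve as time. The second allows $\xi$ to be replaced by $\kappa$.

\begin{proposition}\label{prop:ode}
If $\U$ is small enough, then $(\sigma,w)$ maps $\U$ homeomorphically onto an open subset of $\R^{12}$, and is an analytic diffeomorphism off $\sbc$. Moreover,
\begin{equation}\label{eq:size}
 r^3\asymp|\sigma|^3+|\kappa|+|L_1|^3+|L_2|^3 .
\end{equation}
Off $\sbc$, the orbits of $X$ are the graphs of the solutions of
\begin{equation}\label{eq:ode}
 \frac{dw}{d\sigma}=f(\sigma,w),\qquad f:=\frac{Xw}{X\sigma},
\end{equation}
and the derivatives of $f$ with respect to $(\sigma,w)$ satisfy
\begin{equation}\label{eq:bounds}
 |D^kf|\le C_k\,r^{7-3k},\qquad k\ge0 .
\end{equation}
Extended by zero on $\sbc$, the function $f(\sigma,w)$ is $C^2$.
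\end{proposition}

\begin{proof}
On a line parallel to the $\xi$-axis, $r$ vanishes at most once, so $\kappa$ is strictly increasing. Thus $(\sigma,w)$ is injective, and the first claim follows from invariance of domain and the inverse function theorem. If $\kappa$ is replaced by its cubic part, the right side of \eqref{eq:size} becomes a continuous function of $(I_1,L_1,I_2,L_2)$ which is homogeneous of degree 3 and vanishes only at the origin. It is therefore comparable to $r^3$, and the remainder $O_4$ is absorbed for small $r$. Equation \eqref{eq:ode} holds because $X\sigma>0$ off $\sbc$.

To count orders, let $S^n$ be the set of analytic functions $\phi$ on $\U\setminus\sbc$ whose $k$th derivatives with respect to $(\sigma,\xi,v)$ are $O(r^{n-k})$, for every $k\ge0$. Every $O_n$ lies in $S^n$, and $S^mS^n\subset S^{m+n}$. If $\phi\in S^2$ and $\phi\ge r^2/2$, then $1/\phi\in S^{-2}$ by the quotient rule. As $Xw=O_9$, we get $f\in S^7$. The partial derivatives in the chart $(\sigma,\kappa,v)$, written on the left, are expressed in the chart $(\sigma,\xi,v)$ by
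\begin{equation}\label{eq:chain}
 \frac{\partial}{\partial\kappa}=\frac1{\partial_\xi\kappa}\,\partial_\xi,\qquad
 \frac{\partial}{\partial\nu}=\partial_\nu-\frac{\partial_\nu\kappa}{\partial_\xi\kappa}\,\partial_\xi ,
\end{equation}
where $\nu$ is $\sigma$ or a component of $v$. The first operator maps $S^n$ to $S^{n-3}$. Since $\partial_\nu\kappa=O_2$, the others map $S^n$ to $S^{n-1}\subset S^{n-3}$. This proves \eqref{eq:bounds}.

In particular $f$, $Df$ and $D^2f$ extend continuously by zero to $\sbc$. By \eqref{eq:size}, $\sbc$ is given in the new chart by $\sigma=\kappa=L_1=L_2=0$. The fundamental theorem of calculus holds for $f$ and $Df$ on segments that miss this subspace, and so by continuity on all segments. Hence $f$ is $C^2$.
\end{proof}

\subsection{Proof of $C^2$-regularity}

Write $p^*=(0,w^*)$ in the chart $(\sigma,w)$. Let $\varphi_\sigma(w_0)$ be the solution of \eqref{eq:ode} with value $w_0$ at $\sigma=0$. Choose $a>0$ and an open ball $V$ about $w^*$ such that this solution exists for $|\sigma|\le a$ and all $w_0\in\overline V$. Take
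\[
 \Sin=\{-a\}\times\varphi_{-a}(V),\qquad \Sout=\{a\}\times\varphi_a(V).
\]
These sections are transverse to $X$ and disjoint from $\sbc$. On each of them $w$ is therefore an analytic chart for the \emph{original} analytic structure of phase space, and the regularity of the block map may be computed in it.

\begin{thm}\label{thm:C2}
Each $p^*\in\sbc$ is the limit of exactly one collision orbit and one ejection orbit. The SBC is $C^2$-regularisable at this collision orbit, with block map $\pib=\varphi_a\circ\varphi_{-a}^{-1}$.
\end{thm}

\begin{proof}
Since $f$ is $C^2$, solutions of \eqref{eq:ode} are unique and each $\varphi_\sigma$ is a $C^2$ diffeomorphism onto its image. A solution meets $\sbc$ only if $\kappa=L_1=L_2=0$ at $\sigma=0$, and then only at $\sigma=0$. In that case its halves $\sigma<0$ and $\sigma>0$ are a collision orbit and an ejection orbit. Conversely, an orbit of $X$ converging to a point of $\sbc$ extends to a solution of \eqref{eq:ode} through that point, so it is one of these halves. All other solutions are orbits of $X$ running from $\Sin$ to $\Sout$. They form a dense set, so $\varphi_a\circ\varphi_{-a}^{-1}$ is the unique continuous extension of the transition.
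\end{proof}

\section{$C^{8/3}$-regularity of the Block Map}\label{sec:C83}

\subsection{The Third Variation}

For $p\in\Sin$, let $r(\sigma)$ be the value of $r$ along the solution through $p$, and let $\kappa_0(p)$ be the value of $\kappa$ on it at $\sigma=0$. The field $X/X\sigma$ is bounded in the coordinates $(\sigma,\xi,v)$, so $|r(\sigma)-r(0)|\le C|\sigma|$. Also $|\sigma|\le\sqrt2\,r(\sigma)$. Together with \eqref{eq:size}, this gives, uniformly in $p$,
\begin{equation}\label{eq:distance}
 r(\sigma)\asymp|\sigma|+r(0),\qquad |\kappa_0|^{1/3}\le Cr(0).
\end{equation}

Let $p(\e)$ be a smooth curve in $\Sin$, let $w(\sigma,\e)$ be the solution through $p(\e)$, and let a prime denote $\partial/\partial\e$. As $f$ is $C^2$, both $w'$ and $w''$ are continuous. Where $\kappa_0\neq0$ the solution avoids $\sbc$, so it is smooth in $\e$ and
\[
 \partial_\sigma w'''=D_wf\,w'''+3D_w^2f[w',w'']+D_w^3f[w',w',w'].
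\]
The middle term is bounded. Variation of constants yields
\begin{equation}\label{eq:variation}
 (\pib\circ p)'''(\e)=\int_{-a}^aA(\sigma,\e)\,D_w^3f[w',w',w']\,d\sigma+O(1),
\end{equation}
where $A(\sigma,\e)$ is the derivative of $\varphi_a\circ\varphi_\sigma^{-1}$ at $w(\sigma,\e)$. The matrix $A$ is continuous and uniformly bounded. The bounds on $w'$ and on the remainder depend on the curve only through bounds on $p'$, $p''$ and $p'''$. Both halves of the main theorem follow from \eqref{eq:variation}.

\subsection{The H\"older Estimate}

\begin{proposition}\label{prop:holder}
The block map is $C^{8/3}$ near $\varphi_{-a}(w^*)$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:variation} to straight lines of unit speed. By \eqref{eq:bounds}, \eqref{eq:distance} and polarisation, wherever $\kappa_0\neq0$,
\[
 |D^3\pib|\le C+C\int_\R\frac{d\sigma}{(|\sigma|+|\kappa_0|^{1/3})^2}\le C'|\kappa_0|^{-1/3}.
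\]
Hence $\Theta=(D^2\pib)\circ\varphi_{-a}$ is a continuous function of $w=(\kappa,v)\in V$ with $|D\Theta|\le C|\kappa|^{-1/3}$ for $\kappa\neq0$.

Take two points near $w^*$ at distance $\delta$. By symmetry we may assume that $\kappa\ge0$ at the first. Translate both by $2\delta$ in the positive $\kappa$-direction. Each translation changes $\Theta$ by at most
\[
 C\int_{-\delta}^{\delta}|\kappa|^{-1/3}d\kappa=3C\delta^{2/3}.
\]
On the segment joining the translated points $\kappa\ge\delta$, so there $\Theta$ changes by at most $C\delta^{2/3}$. Thus $\Theta$ is $2/3$-H\"older, and so is $D^2\pib=\Theta\circ\varphi_{-a}^{-1}$.
\end{proof}

\subsection{The Leading Singular Term}

After rescaling, the integral in \eqref{eq:variation} will converge to an integral from the toy model. We evaluate that one first.

\begin{lemma}\label{lem:model}
Let $g(\sigma,\kappa)$ be defined by \eqref{eq:g}, where $I_1+I_2=\sigma$ and $I_1^3-I_2^3=\kappa$. Then
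\[
 \Lambda:=\int_\R\partial_\kappa^3g(\tau,1)\,d\tau=\frac4{81}\int_\R\frac{ds}{|s(s+1)|^{2/3}}>0 .
\]
\end{lemma}

\begin{proof}
The function $g$ is analytic off the origin, and $\partial_\kappa^3g(\lambda\sigma,\lambda^3\kappa)=\lambda^{-2}\partial_\kappa^3g(\sigma,\kappa)$ for $\lambda>0$. So the integral defining $\Lambda$ converges, and
\[
 \Lambda=\lim_{\kappa\downarrow0}\kappa^{1/3}\,\partial_\kappa^3E(\kappa),\qquad E(\kappa):=\int_{-2}^2g(\sigma,\kappa)\,d\sigma .
\]
For fixed $\kappa>0$ substitute $s=I_2^3$. Then $ds=3I_1^2I_2^2(I_1^2+I_2^2)^{-1}d\sigma$, so that $g\,d\sigma=\frac13(s+\kappa)^{1/3}s^{4/3}ds$, with real cube roots. The new limits of integration are analytic in $\kappa$ near $0$ and equal $\pm1$ at $\kappa=0$. Near these limits the integrand is analytic.

Write $\equiv$ for equality up to a function analytic at $\kappa=0$. We may then move the limits to $\pm1$ and discard boundary terms. Differentiating twice, and integrating by parts each time, gives
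\[
 E\equiv\frac13\int_{-1}^1(s+\kappa)^{1/3}s^{4/3}\,ds,\qquad
 \partial_\kappa^2E\equiv\frac4{27}\int_{-1}^1(s+\kappa)^{1/3}|s|^{-2/3}\,ds .
\]
One more differentiation gives
\[
 \partial_\kappa^3E\equiv\frac4{81}\int_{-1}^1|s+\kappa|^{-2/3}|s|^{-2/3}\,ds .
\]
Each step is justified by Fubini's theorem, since the differentiated factors are absolutely continuous and the singularities at $s=0$ and $s=-\kappa$ are distinct and integrable. Replacing $s$ by $\kappa s$ completes the proof.
\end{proof}

Let $e_j\in\R^{11}$ be the unit vector in the $h_j$-direction, and define a function on $\sbc$ by
\[
 b=W(e^{2i\theta_1},e^{2i\theta_2},x).
\]

\begin{proposition}\label{prop:sharp}
Let $p(\e)$ be a smooth curve in $\Sin$ with $p(0)=\varphi_{-a}(w^*)$ and $(\kappa_0\circ p)'(0)=1$. Then
\begin{equation}\label{eq:limit}
 \lim_{\e\downarrow0}\e^{1/3}(\pib\circ p)'''(\e)
 =2\Lambda\,b(p^*)\,D\varphi_a(w^*)\Bigl(\frac{e_1}{M_1}-\frac{e_2}{M_2}\Bigr).
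\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=\e^{1/3}$ and $\sigma=\lambda\tau$. By \eqref{eq:variation},
\[
 \e^{1/3}(\pib\circ p)'''(\e)=\int_{|\tau|\le a/\lambda}A\,\lambda^2D_w^3f[w',w',w']\,d\tau+O(\lambda).
\]
At $\sigma=0$ we have $w=w^*+O(\lambda^3)$ and $\kappa=\lambda^3(1+o(1))$. So \eqref{eq:size} and \eqref{eq:distance} give $r\asymp\lambda(1+|\tau|)$. By \eqref{eq:bounds}, the integrand is dominated by $C(1+|\tau|)^{-2}$, and it suffices to find its limit for fixed $\tau$.

By continuity, $A\to D\varphi_a(w^*)$ and the $\kappa$-component of $w'$ tends to 1. Since $f=O(r^7)$, we have $w(\lambda\tau,\e)=w(0,\e)+O(\lambda^8)$. Hence $w\to w^*$, $L_j/\lambda\to0$ and $\kappa/\lambda^3\to1$. By \eqref{eq:kappa}, the bounded pair $(I_1,I_2)/\lambda$ converges to the unique solution of $I_1+I_2=\tau$, $I_1^3-I_2^3=1$.

Functions in $S^{-1}$ tend to zero after multiplication by $\lambda^2$. By \eqref{eq:chain}, all third derivatives of $f$ other than $\partial_\kappa^3f$ lie in $S^0\subset S^{-1}$. By \eqref{eq:integrals} and \eqref{eq:monotone},
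\[
 f-\frac{P_1e_1+P_2e_2}{r^2}\in S^8,\qquad \frac1{\partial_\xi\kappa}-\frac2{3r^2}\in S^{-1}.
\]
Therefore, up to an element of $S^{-1}$, the derivative $\partial_\kappa^3f$ equals
\[
 \Bigl(\frac2{3r^2}\,\partial_\xi\Bigr)^3\,\frac{P_1e_1+P_2e_2}{r^2}.
\]
This expression is continuous off $\sbc$ and homogeneous of degree $-2$ in $(I_1,L_1,I_2,L_2)$. To find the limit, we may thus evaluate it with $L_1=L_2=0$ and with $\theta_1,\theta_2,x$ at their values at $p^*$. There $W=b\,I_1^4I_2^4$, and \eqref{eq:P} gives
\[
 \frac{P_1}{r^2}=\frac{2b}{M_1}\,g(\sigma,I_1^3-I_2^3),\qquad
 \frac{P_2}{r^2}=-\frac{2b}{M_2}\,g(-\sigma,I_1^3-I_2^3).
\]
The second formula uses the symmetry $(I_1,I_2)\mapsto(-I_2,-I_1)$. On these functions $\frac2{3r^2}\partial_\xi$ acts as the derivative in the second argument of $g$. The integrand therefore converges to
\[
 2b(p^*)\,D\varphi_a(w^*)\Bigl(\partial_\kappa^3g(\tau,1)\frac{e_1}{M_1}-\partial_\kappa^3g(-\tau,1)\frac{e_2}{M_2}\Bigr),
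\]
and \eqref{eq:limit} follows by dominated convergence.
\end{proof}

\subsection{Proof of $C^{8/3}$-Regularisation}

\begin{thm}\label{thm:main}
In the planar 4-body problem with arbitrary positive masses, the simultaneous binary collision is $C^{8/3}$-regularisable at every collision orbit. If $k>8/3$, it is not $C^k$-regularisable at any collision orbit.
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lem:limit}, Theorem~\ref{thm:C2} and Proposition~\ref{prop:holder}, as $p^*\in\sbc$ was arbitrary.

For the second, suppose first that $b(p^*)\neq0$. A curve as in Proposition~\ref{prop:sharp} exists, because $\kappa_0$ is a component of the diffeomorphism $\varphi_{-a}^{-1}$. The limit $\gamma$ in \eqref{eq:limit} is non-zero, because $\Lambda>0$ and $D\varphi_a(w^*)$ is invertible. Integration gives
\[
 (\pib\circ p)''(\e)-(\pib\circ p)''(0)=\tfrac32\gamma\,\e^{2/3}+o(\e^{2/3}),\qquad\e\downarrow0 .
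\]
So for $k>8/3$ the block map is not $C^k$ on any neighbourhood of $p(0)$.

For fixed $x$, the function $b$ is a trigonometric polynomial in $(\theta_1,\theta_2)$. By \eqref{eq:W}, it equals $6M_1M_2|x|^{-5}$ when $e^{2i\theta_1}=e^{2i\theta_2}=x/|x|$. Hence $b\neq0$ on a dense subset of $\sbc$. The collision orbit with limit $(0,w_0)$ meets $\Sin$ at $\varphi_{-a}(w_0)$, which is continuous in $w_0$. Thus every section through a collision orbit also meets one with $b\neq0$, and the second statement follows.
\end{proof}

\section{Concluding Remarks}

The proof identifies the singular term. The last integral in the statement of Lemma~\ref{lem:model} splits at $-1$ and $0$ into three copies of the beta integral $B(\frac13,\frac13)$, so $\Lambda=\frac4{27}B(\frac13,\frac13)$. Integrating \eqref{eq:limit} three times shows that, as $\e\downarrow0$, $\pib(p(\e))$ differs from its quadratic Taylor polynomial by
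\[
 \tfrac1{10}B(\tfrac13,\tfrac13)\,b(p^*)\,\e^{8/3}\,D\varphi_a(w^*)\Bigl(\frac{e_1}{M_1}-\frac{e_2}{M_2}\Bigr)+o(\e^{8/3}).
\]
At collision the $j$th binary has energy $2M_jh_j$, so this term is an exchange of energy between the binaries.

For $x=1$ and $\alpha_j=4\theta_j$, differentiating $x^{-1/2}\bar x^{-1/2}$ in \eqref{eq:W} gives
\[
 b=\tfrac3{32}M_1M_2\bigl(6+10\cos\alpha_1+10\cos\alpha_2+35\cos(\alpha_1+\alpha_2)+3\cos(\alpha_1-\alpha_2)\bigr).
\]
The same angular factor appears in the resonant term listed in \cite[Appendix~A]{DD}, which provides an independent check. It equals $64$ at $(\alpha_1,\alpha_2)=(0,0)$ and $-32$ at $(0,\pi)$. Hence there are orientations of the binaries for which the $\e^{8/3}$ term vanishes along all the curves of Proposition~\ref{prop:sharp}, a possibility raised at the end of \cite{DD}. We have not determined the next singular term at these orientations.

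\end{document}
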